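# Exact strong-randomness scaling at the superfluid-insulator transition of a weakly charged Josephson chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the superfluid-insulator transition of a one-dimensional Josephson array with charging energy $U$ and independent couplings $p(J)\propto J^\alpha$, in the limit of small $\alpha$. The critical charging energy is $U_c=[\pi^2/3+o(1)]\alpha^3$. In the superfluid we obtain the finite-size scaling function of the end-to-end phase correlation, uniformly in the system size. The Luttinger parameter obeys $U/\pi^2\simeq\alpha/K^2-2/(3K^3)$ and approaches the non-universal value $1/\alpha$ at the transition. The proof formulates the renormalization of weak links as a sequence of correlation inequalities, which control phase slips and composite links at all scales.

## I. Introduction

A one-dimensional superfluid can lose its coherence in two ways. Phase slips may proliferate throughout the chain, or a few very weak junctions may cut it. The first mechanism operates at weak disorder and gives a universal critical Luttinger parameter $K$ [1]. Can the second be established in a microscopic model, and where does it put the transition?

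Altman, Kafri, Polkovnikov and Refael proposed a weak-link transition on the basis of a strong disorder renormalization group (SDRG) [2]. In their theory $K$ is non-universal at criticality, while the exponent of the renormalized coupling distribution vanishes. Hrahsheh and Vojta observed a non-universal $K$ numerically [3]. Pielawa and Altman [4] developed a finite-size scaling scheme and found Monte Carlo evidence for the SDRG critical point in chains of up to 1024 sites. They left open how to extrapolate $K$ to infinite size.

Pollet, Prokof'ev and Svistunov [5] then observed that phonons weaken each link through the Kane-Fisher effect [6], which the SDRG omits. Their "scratched-XY" flow predicts $K_c=(1+\alpha)/\alpha$. It was developed and tested in Refs. [7,8], although other simulations disagree with it [9]. The derivation assumes a Luttinger liquid between the weak links at every scale, and it discards composite links after an estimate for pairs. The proofs of algebraic order known to us [10–12] do not locate a transition of this kind.

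Here we prove that this flow describes the Josephson chain exactly as $\alpha\to0$. The form of the flow, including its cubic first integral and the scaling $U_c\propto\alpha^3$, is due to Ref. [5] (see Eqs. (21)–(23) there). What is new is the proof. It starts from the Hamiltonian, gives matching bounds with all constants fixed, and holds in the thermodynamic limit.

The upper bound makes the complex translation of McBryan and Spencer [13] self-consistent. The lower bound rests on the Gaussian inequalities of Regev and Stephens-Davidowitz [14], which were applied to the BKT phase in Ref. [11]. Comparisons with randomly diluted models also appear in Ref. [12]. Our rule for merging links is a rigorous version of the site decimation of Ref. [2], and the grouping of bad columns resembles Ref. [15].

## II. From the Josephson array to a scaling function

We consider the particle-hole symmetric array

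$$H=\sum_i \tfrac12 U n_i^2-J_i\cos(\theta_{i+1}-\theta_i).\tag{1}$$

The $J_i\in(0,1]$ are independent, and we set

$$p(J)=(1+\alpha)J^\alpha,\qquad U=\pi^2\gamma\,\alpha^3 .\tag{2}$$

Let $G_L=\langle\cos(\theta_1-\theta_L)\rangle$ in the ground state of the open chain with $L$ sites. Define $\varrho(t)$ and $I(t)$ by

$$\varrho(t)=\int_0^t e^{-s+I(s)}ds,\qquad I(t)=\int_0^t\sqrt{\gamma\varrho(s)}\,ds .\tag{3}$$

Physically, $\varrho/\alpha$ is the inverse stiffness at the length $e^{t/\alpha}$, and $e^{-I}$ is the Kane-Fisher factor. Equation (3) is equivalent to

$$\varrho'=1-\varrho+\tfrac23\sqrt\gamma\,\varrho^{3/2},\qquad \varrho(0)=0 .\tag{4}$$

The right side has minimum $1-1/(3\gamma)$. For $\gamma<1/3$, $\varrho$ therefore converges to a simple zero $\varrho_\infty<3$, with $\kappa=\sqrt{\gamma\varrho_\infty}<1$. For $\gamma>1/3$ it grows without bound.

**Theorem.** *Fix $\gamma>0$.*

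*(a) Let $\gamma<1/3$ and $\epsilon>0$. For all sufficiently small $\alpha$ and every $L\ge2$, with probability at least $1-\epsilon$,*

$$\big|\ln G_L+I(\alpha\ln L)\big|\le\epsilon\,[1+I(\alpha\ln L)].\tag{5}$$

*(b) Let $\gamma>1/3$. For all sufficiently small $\alpha$, the correlation $\langle\cos(\theta_0-\theta_L)\rangle$ of the infinite chain almost surely decays exponentially in $L$.*

Correlations increase with the couplings and decrease with $U$ [16]. In particular the correlation in the infinite chain is at least that of the open chain. The threshold $U_c$ for exponential decay thus satisfies

$$\lim_{\alpha\to0}U_c/\alpha^3=\pi^2/3.\tag{6}$$

We define the Luttinger parameter by the usual end-to-end law $G_L\sim L^{-1/K}$. Part (a) gives $1/K=\alpha\kappa$ up to a factor $1+o(1)$, where $\gamma=\kappa^2-\frac23\kappa^3$. To leading order,

$$\frac{U}{\pi^2}=\frac{\alpha}{K^2}-\frac{2}{3K^3}.\tag{7}$$

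Thus $\alpha K\to1$ if we take $\alpha\to0$ and then $\gamma\uparrow1/3$. In the same limit the Kane-Fisher renormalized weak-link exponent vanishes as

$$\alpha-1/K\simeq\alpha\sqrt{1/3-\gamma}.\tag{8}$$

Section III proves (b) and the upper bound on $G_L$ in (a). Sections IV and V prove the lower bound, using the comparison steps in the appendices. We write $\mathbb E$ for the disorder average.

## III. A self-consistent upper bound

We use the imaginary-time path integral and allow time-dependent couplings $\tilde J_i(\tau)\ge0$. Put $\varphi_i=\theta_{i+1}-\theta_i$. For real $a_i(\tau)$, translate $\theta\to\theta+ia$ and take absolute values [13]. This leaves a ratio of partition functions with couplings $\tilde J_i\cosh\Delta_i$ and $\tilde J_i$, where $\Delta_i=a_{i+1}-a_i$. Convexity of $\ln Z$ gives

$$\langle\cos(\theta_p-\theta_q)\rangle\le e^{a_q-a_p+W},\qquad
W=\sum_i\int d\tau\Big[\frac{\dot a_i^2}{2U}+\tilde J_i(\cosh\Delta_i-1)\langle\cos\varphi_i\rangle'\Big].\tag{9}$$

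The prime refers to the increased couplings $\tilde J_i\cosh\Delta_i$.

Call a stationary sequence $R_i\ge0$ a *resistance bound* with cutoff $J_*$ and tolerance $g$ if two conditions hold:

- $R_i=0$ unless $J_i>J_*$.
- $J_i\langle\cos\varphi_i(\tau)\rangle\le1/R_i$ whenever $\tilde J_j\le gJ_j$ on all links with $J_j>J_*$. The other couplings are arbitrary.

### A. One annulus

Take a resistance bound with mean $\bar R$ and tolerance at most $1+\varepsilon$. Put $K=\pi/\sqrt{\bar RU}$ and $v=\sqrt{U/\bar R}$. On one side of a given site, let $\bar RX(y)$ be the sum of the $R_i$ between distances $D$ and $y$. Use the profile

$$a=K^{-1}\ln(\rho_+/\rho),$$

where $\rho$ is $\sqrt{X^2+v^2\tau^2}$ clipped to $[\rho_-,\rho_+]$. Its value at the origin is $\ell/K$, with $\ell=\ln(\rho_+/\rho_-)$.

Suppose that

$$X(y)\ge(1-\varepsilon)y\quad\text{for }\rho_-\le y\le2\rho_+.\tag{10}$$

Suppose also that all $\Delta_i$ are small and the increased couplings stay within the tolerance. Then this side contributes

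$$W\le(1+C\varepsilon)\,\ell/2K+C/K.\tag{11}$$

Indeed, $\Delta_i=0$ when $R_i=0$, and $\sum_i\Delta_i^2/R_i\le\bar R^{-1}\int(\partial_Xa)^2dX$ by Cauchy-Schwarz. The junction terms therefore give at most $(1+C\varepsilon)\ell/4K$. Next, $\int\dot a^2d\tau\le vK^{-2}\min(\pi/2X,\,C/\rho_-)$, and this integral vanishes for $X\ge\rho_+$. Summing over $y$ with Eq. (10) gives the other half of Eq. (11).

### B. The flow

Fix a small $\delta>0$ and put $\Lambda_k=e^{k\delta/\alpha}$. Class $k$ consists of the links with $1/\Lambda_{k+1}<J\le1/\Lambda_k$. For each fixed $k$ we construct a resistance bound $R^{(k)}$ on the classes up to $k$. It has tolerance $1+\varepsilon/(k+1)$ and range of dependence at most $\Lambda_k$. It satisfies $R_i\le C_k/J_i$, and we write its mean as $\varrho_k/\alpha$.

Annulus $j$ uses $R^{(j)}$, with

$$D=2\alpha\Lambda_{j+2},\qquad\rho_-=\Lambda_{j+2},\qquad\rho_+=\alpha\Lambda_{j+3}.$$

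Its profile is constant on the support of the preceding profiles, so costs and gains add. Also $\Delta_i\to0$ as $\alpha\to0$. The relative variance of $X(y)$ is at most $C_j\Lambda_{j+1}/y$. Chebyshev's inequality on a geometric grid shows that Eq. (10) holds for *all* $y\ge\rho_-$ with probability $1-o(1)$.

For a link $i$ of class $k$, use the annuli $j\le k-4$ on both sides, with opposite signs. The events (10) are independent of $J_i$. The link itself has a bounded jump $\Delta_i$ for a time $O(\Lambda_{k-1}/\alpha)$, so it contributes $o(1)$ to $W$. Its increased coupling is allowed because $J_i$ lies below the cutoffs in use. Equations (9) and (11) permit

$$R_i=J_i^{-1}\exp\Big[(1-C\varepsilon)\,\delta\sum_{j\le k-4}\sqrt{\gamma\varrho_j}\Big]$$

when these events occur. Otherwise we set $R_i=0$. Averaging gives

$$\varrho_k-\varrho_{k-1}=[1+o(1)]\big(e^{-k\delta}-e^{-(k+1)\delta}\big)\exp\Big[(1-C\varepsilon)\delta\sum_{j\le k-4}\sqrt{\gamma\varrho_j}\Big].\tag{12}$$

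This is an Euler scheme for Eq. (3). It converges, as $\delta,\varepsilon\to0$, on every compact interval where $\varrho$ is finite.

For $\gamma<1/3$, choose $k$ with $\varrho_k$ close to $\varrho_\infty$. Place the annuli at both ends of the open chain, with opposite signs. Stop at radius $L/4$, or extend annulus $k$ to that radius if $L$ is larger. For any $\epsilon>0$ and small $\alpha$ we obtain, uniformly in $L$,

$$-\ln G_L\ge(1-\epsilon)I(\alpha\ln L)-\epsilon\quad\text{with probability at least }1-\epsilon.\tag{13}$$

### C. The insulator

For $\gamma>1/3$ choose $j$ with $\gamma\varrho_j>4$, and then fix a small $\alpha$. For a very weak link $J$, use annulus $j$ alone, extended to $\rho_+=1/J$. The link's own contribution to $W$ is at most

$$CJ\int_{|\tau|<\rho_+/v}(\rho_+/v|\tau|)^{2/K}d\tau,$$

which is bounded independently of $J$. With probability at least $1/2$ we therefore have $\langle\cos\varphi\rangle\le C_\alpha J^{3\alpha/2}$. Since $\int_0J^{\alpha}J^{-1-3\alpha/2}dJ=\infty$, a sufficiently low cutoff gives a resistance bound with arbitrarily large mean. This bound is bounded and has finite range. Choose it so that $K\le1/40$.

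Consider the isolated interval $[x-m,x+m]$. Use half the profile of Sec. III A on both sides of $x$, with the same sign, $\rho_-=\sqrt m$ and $\rho_+=m/2$. For large $m$, the correlation of $(x,0)$ with either end is then at most $m^{-4}$ at all times. By Hoeffding's inequality this fails with probability at most $C_\alpha e^{-c\sqrt m}$. A spatially constant $a$, linear in $\tau$, also bounds the same correlation by $e^{-U|\tau|/(4m+2)}$.

Let $m_x$ be the smallest radius for which the time integrals of these two correlations sum to at most $1/2$. The two bounds show that $\mathbb E\,m_x<\infty$.

We now use the Lieb-Rivasseau inequality [17]. It states that $\langle pq\rangle\le\sum_{p'}\langle pp'\rangle_{\rm in}\langle p'q\rangle$ for plane rotors, where $p'$ runs over a separating set and "in" denotes the subsystem enclosed by it. It applies here by time discretization. For $w(x)=\sup_\tau\langle\cos(\theta_x(\tau)-\theta_L(0))\rangle$ it gives

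$$w(x)\le\tfrac12\max_\pm w\big(x\pm(m_x+1)\big),\qquad |x-L|>m_x+1.$$

By the ergodic theorem and integrability of $m_x$, there is a $c>0$ such that, for large $L$, any $cL$ distinct sites in $[-L,L]$ have $\sum(m_x+1)<L/2$. The inequality can thus be iterated $cL$ times starting from $x=0$. This proves (b).

## IV. Renormalization as an inequality

From now on $\gamma<1/3$. We fix constants in the order

$$\varepsilon_1,\quad\varepsilon,\quad1/b,\quad1/M,\quad\varepsilon_0,\quad\alpha,$$

each sufficiently small given its predecessors. Here $b$ is an integer and $1/\ln b\le\varepsilon$. Constants $C$ depend at most on $\gamma$ and $\varepsilon_1$. Constants $C'$ may depend on everything except $\alpha$. Terms $o(1)$ vanish with $\alpha$, uniformly in the level and in $L$.

We bound $G_L$ below by correlations of successively coarser networks. At level $n$ a column has length $b^{n-n_0}$ and a row has duration $T_0b^n$. The integer $n_0$ is fixed by $T_0=\alpha^{-2}b^{-n_0}\in(\varepsilon_0/b,\varepsilon_0]$. Each original site occupies unit length, with the links at the integers.

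Most columns are *good* and carry Gaussian edges. An *obstacle* is an interval $A$ of columns, called its extent, that is crossed only by a weak periodic coupling. It has a nominal strength $\lambda$ and a size $z=1/2\lambda$. At level 0 each link is an obstacle with ten columns on either side and $\lambda=(1-\varepsilon)JT_0/2$.

### A. Rules for obstacles

An obstacle that becomes strong enough *heals* into an ordinary edge, leaving a *source* of additional variance. Let $f_k(y)$ be the source in column $y$ at level $k$, and define

$$\mu_n(x)=\sum_{k<n}b^{k-n}\sum_{y\subset x}f_k(y).$$

Appendix B gives a linear recursion, with nonnegative coefficients, for three fields. The fields $h_n(x)$ and $u_n(x)$ bound the mean variances of spatial and temporal edges. The field $\eta_n(x)$ bounds the probability of defects. Without sources they equal $\varepsilon\alpha$, $\pi^2\gamma\alpha$ and $0$. A source $f$ from level $k<n$ affects them only within three columns of its position. Its total contributions to $h_n$, $u_n$ and $\eta_n$ are at most

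$$(1+C\varepsilon)fb^{k-n},\qquad C\varepsilon fb^{k-n},\qquad C'fb^{2(k-n)}.\tag{14}$$

The new extent $A'$ of an obstacle consists of the coarse columns meeting $A$ and ten more on each side. Obstacles whose new extents overlap, or are fewer than ten columns apart, form a *chain*. The new extent of a chain is the convex hull of theirs. Other obstacles are *single*.

A step is *calm* if $\sum\mu_n(x)\le\alpha^{1/4}$. The sum runs over the columns within $3b$ of $A'$, omitting those of $A$ except the outermost three on each side.

The two parts of $A'\setminus A$ are called *pieces*. Appendix B specifies test currents through them. Let $\mathcal E$ be the energy of these currents with variances $h_n,u_n$, summed over both pieces and averaged over the entry row. Put

$$\xi=\tfrac12\mathcal E+Cb\sum_x\eta_n(x),\tag{15}$$

where $x$ runs over the columns outside $A$ and within $2b$ of $A'$. On a calm step $\xi=o(1)$. Currents designed for constant variances $r,u$ have, at those variances,

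$$\tfrac12\mathcal E\le\pi^{-1}\sqrt{ru}\,\ln b+C(r+u).\tag{16}$$

There are three rules.

1. A single obstacle with a calm step and $\lambda<M$ has
$$\lambda'=b\lambda\exp\big[-\xi-C\sqrt{\min(b\lambda,2\varepsilon_0)}\big].\tag{17}$$
2. A single obstacle with a calm step and $\lambda\ge M$ heals. It deposits the source $z$ in its leftmost column.
3. A chain of $m\ge2$ obstacles, or a single obstacle ($m=1$) whose step is not calm, has
$$\lambda'=\prod_{i=1}^m c\min(b\lambda_i,\varepsilon_0),\qquad c=2^{-20}.\tag{18}$$

Always $\lambda<bM$. Also $|A|\le25+\varepsilon_0/\lambda$ by induction, since a single step gives $|A'|\le|A|/b+22$ and a chain gives $|A'|\le\sum_i(|A_i|/b+31)$. An obstacle with $\lambda\ge M$ thus has at most 25 columns.

### B. Candidates

Being single depends on the absence of other obstacles. We remove this dependence by overcounting.

Start with all links of the infinite chain as *candidates*. Apply the rules for single obstacles to every candidate, ignoring its neighbors. In addition, apply Eq. (18) to every sequence of two or more candidates that are at least ten columns apart and would form a chain. Let every candidate with $\lambda\ge M$ deposit, whether or not its step is calm.

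We define $f_n(x)$ as the total deposit at $x$, capped at 1. The fields, calmness and $\xi$ are always computed from these sources. The actual obstacles are among the candidates, and the actual sources are bounded by $f_n$.

Induction on $n$ gives three locality properties.

- The fields at $x$ depend only on couplings within four columns of $x$, and $\mu_n(x)$ only on those within one column.
- The existence and strength of a candidate depend only on couplings within four columns of its extent.
- The calmness and $\xi$ of a step depend only on couplings within four coarse columns of $A'$. They do not depend on the part of $A$ left after removing four columns from each side.

Treat each end of the open chain as an obstacle that never heals and has only its inner piece. Let $\xi_n^{\rm end}$ be the sum of the two resulting one-sided expressions (15). Stop at the first level $n_*$ with at most $100b$ columns between the two end obstacles. Let $\mathcal A$ be the event that, at no level, a candidate built from links of the open chain has an endpoint within $200b$ columns of either end.

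**Proposition.** *On $\mathcal A$,*

$$-\ln G_L\le Y:=C\alpha+\sum_{n<n_*}\xi^{\rm end}_n+\sum_x\big[\tfrac12h_{n_*}(x)+2\eta_{n_*}(x)\big],\tag{19}$$

*where the last sum is over the remaining columns.*

This statement holds for each fixed disorder realization. It is proved in Appendix B.

## V. Finite-size scaling

We now average over the disorder. Define a slightly faster flow by

$$\bar\varrho(t)=\varepsilon_1+(1+\varepsilon_1)\int_0^te^{-s+(1+\varepsilon_1)\bar I(s)}ds,\qquad\bar I(t)=\int_0^t\sqrt{\gamma\bar\varrho}\,ds.\tag{20}$$

Its first integral is a small perturbation of Eq. (4). The zero $\varrho_\infty$ is simple, so $\bar\varrho\to\varrho$ uniformly as $\varepsilon_1\to0$. Choose $\kappa<\kappa_1<\kappa_2<1$, with $\varepsilon_1$ so small that $(1+\varepsilon_1)\sqrt{\gamma\bar\varrho(\infty)}<\kappa_1$. Put $q=1+\kappa_2\alpha$ and $t_n=\alpha n\ln b$. At level $n$ we design the test currents for $r=\alpha\bar\varrho(t_n)$ and $u=\pi^2\gamma\alpha$.

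All densities below are expectations per column of the current level, averaged over position. We use four of them:

- $\bar f_n$, the density of sources;
- $N_n$, the density of candidates;
- $H_n$, the density of candidates weighted by $z^q$;
- $B_n$, the part of $H_n$ from candidates *born* at level $n$, as bare links if $n=0$ and by merging at least two candidates otherwise.

Direct integration gives $B_0=\alpha^2T_0\,\mathbb Ez^q$, which lies between $\alpha$ and $C\alpha$. We prove by induction on $n$ that

$$\sum_{k<n}\bar f_k\le\alpha\big[\bar\varrho(t_n)-\varepsilon_1/2\big],\qquad\sum_{k\le n}B_k\le2B_0.\tag{21}$$

Within the induction, all sums over levels are cut off at the level reached.

### A. The cost of one step

For $n\ge n_0$ the disorder is stationary under shifts by one column. Equations (14) and (21) give

$$\mathbb Eh_n\le\alpha\bar\varrho(t_n),\qquad\mathbb Eu_n\le(1+C\varepsilon)\pi^2\gamma\alpha,\qquad\mathbb E\eta_n\le C'e_n.$$

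Here $e_n=\sum_{k<n}b^{(k-n)/2}\bar f_k$, and $\sum_ne_n\le C\alpha$.

The sources $f_k\le1$ have a bounded range of dependence. The triangle inequality in $L^2$, applied to the sum over $k$, gives $\operatorname{Var}\mu_n\le Ce_n$. Hence

$$\mathbb E\xi\le(1+C\varepsilon)\,\alpha\sqrt{\gamma\bar\varrho(t_n)}\,\ln b+C'e_n,\qquad
\mathbb P(\text{not calm})\le C'\alpha^{-1/2}(\alpha^2+e_n).\tag{22}$$

At levels $n\le n_0-2$, no other link is close enough to affect a step, so the step is calm and $\xi\le C'\alpha$. At level $n_0-1$ we average over one period and use Markov's inequality. This gives $\mathbb E\xi\le C'\alpha$ and $\mathbb P(\text{not calm})\le C'\alpha^{3/4}$. Since $n_0=O(\ln1/\alpha)$, these levels contribute $o(1)$ in total.

### B. The life of a candidate

Follow a candidate born at level $k$ with size $z_0\ge1$ through its single successors. Their extents are deterministic. Put $\hat\xi=\xi$ on calm steps and $\hat\xi=C'$ on other steps. Let $S_a$ be the sum of $\hat\xi$ over the first $a$ steps.

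In any run of calm steps $\lambda$ grows geometrically. The square-root terms in Eq. (17) then sum to at most $C\sqrt{\varepsilon_0}\ln(M/\varepsilon_0)\le\varepsilon$. As long as the candidate exists, its size at age $a$ therefore satisfies

$$z_0b^{-a}\le z_a\le(1+C\varepsilon)z_0b^{-a}e^{S_a}.\tag{23}$$

By locality, the steps are independent of the birth data, and steps of equal parity are mutually independent. Apply Cauchy-Schwarz to the even and odd steps. For $1\le p\le2$,

$$\mathbb Ee^{2p\hat\xi}\le1+[2p+o(1)]\mathbb E\xi+C'\,\mathbb P(\text{not calm}).$$

Equation (22) then yields

$$\mathbb Ee^{pS_a}\le\exp\big\{p(1+C\varepsilon)[\bar I(t_{k+a})-\bar I(t_k)]+o(1)\big\}\le2b^{p\kappa_1\alpha a}.\tag{24}$$

A density per column gains a factor $b^a$ after $a$ steps. Equations (23) and (24) have three consequences.

First,

$$H_n\le C\sum_{k\le n}B_k\,b^{-(\kappa_2-q\kappa_1)\alpha(n-k)},\qquad\text{so}\qquad\sup_n H_n\le C\alpha,\quad\sum_nH_n\le C/\ln b.\tag{25}$$

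Second, an existing candidate has $z_a>1/(2bM)$. It therefore exists at age $a$ with probability at most $\min(1,\,C'z_0^2b^{-2a(1-\kappa_1\alpha)})$. Multiplying by $b^a$ and summing over $a$ gives at most $C'z_0^{1/(1-\kappa_1\alpha)}\le C'z_0^q$. Hence

$$\sum_nN_n\le C'\alpha.\tag{26}$$

Third, we bound its deposits, each weighted by $b^a$. A further deposit can follow only after an application of rule 3, which multiplies $b^az_a$ by more than $1/\varepsilon$. The total is thus at most $(1+C\varepsilon)z_0e^{S_{a_*}}$, where $a_*$ is the last age reached. Put $a_1=(1+3\alpha)\log_bz_0+C'$. Existence at age $a$ implies $1\le C'z_0b^{-a}e^{S_a}$, so

$$\sum_{a>a_1}\mathbb E[e^{S_a};\ \text{exists at age }a]\le C'z_0\sum_{a>a_1}b^{-a(1-2\kappa_1\alpha)}\le\varepsilon.$$

The expected total deposit is consequently at most

$$(1+C\varepsilon)\,z_0\,\mathbb Ee^{S_{a_1}}\le Cz_0^q.\tag{27}$$

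### C. Composite links

For a chain, Eq. (18) gives $z'^q\le\prod_iC(b^{-q}z_i^q+\varepsilon_0^{-q})$. The members of the chain are independent by locality. Within a given coarse column there are $b$ positions for the left end of the first member. Each subsequent member starts within $32b$ columns of the previous one. Therefore

$$B_{n+1}\le\sum_{m\ge2}(CH_n+C'N_n)^m.$$

The constant multiplying $H_n$ does not depend on $b$. Equations (25) and (26) now give

$$\sum_{k\ge1}B_k\le C\alpha/\ln b+C'\alpha^2\le C\varepsilon\alpha.\tag{28}$$

This proves the second inequality in Eq. (21). By Eq. (27), it also shows that composite links of all orders deposit at most $C\varepsilon\alpha$ in total.

### D. Closing the flow

A bare link can deposit before level $n$ only if $J\ge b^{-n}$, by Eq. (23). Use Eqs. (24) and (27) with $t=\alpha\ln(1/J)$, noting that $\alpha a_1\ln b=(1+3\alpha)t+o(1)$. Since $\alpha^2T_0z_0=\alpha^2/[(1-\varepsilon)J]$, we obtain

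$$\sum_{k<n}\bar f_k\le(1+C\varepsilon)\,\alpha\int_0^{t_n}e^{-t+(1+C\varepsilon)\bar I(t)}dt+C\varepsilon\alpha.$$

Comparison with Eq. (20) proves the first inequality in Eq. (21), and the induction is complete.

Equation (26) gives $\mathbb P(\mathcal A)\ge1-C'\alpha$. Since $t_{n_*}\le\alpha\ln L+o(1)$, Eq. (22) gives

$$\mathbb EY\le(1+C\varepsilon)\bar I(\alpha\ln L)+o(1).$$

Write $I=I(\alpha\ln L)$. For any $\epsilon>0$ we may choose the constants so that $\mathbb EY\le I+\epsilon(1+I)$. On the other hand $Y\ge0$, and Eqs. (13) and (19) give $Y\ge I-\epsilon(1+I)$ with probability at least $1-2\epsilon$. Together these bounds imply $\mathbb E(Y-I)_+\le C\epsilon(1+I)$. Markov's inequality proves part (a).

## VI. Conclusions

We have proved that weak links drive the transition of the weakly charged Josephson chain, and that the Luttinger parameter at the transition can be arbitrarily large. Equation (5) provides, in this limit, the extrapolation to infinite size that was left open in Ref. [4].

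The results also bear on the difference between the two strong-disorder theories. The non-universal Luttinger parameter anticipated by the SDRG is confirmed. Its condition of a vanishing weak-link exponent holds in the form (8), which includes the phonons. The quantitative flow is that of Ref. [5]. Composite links do not affect it at leading order.

The theorem is asymptotic in $\alpha$, and it assumes a uniform charging energy and no offset charges. It does not resolve the critical window at fixed $\alpha$, nor the distribution of the ring stiffness measured in Ref. [4]. These questions remain open, as does a rigorous treatment of the crossover to weak disorder.

## Appendix A: Comparison inequalities

Let $\Gamma\subset\mathbb R^d$ be a closed subgroup, and weight its Haar measure by $e^{-Q/2}$, with $Q$ a positive definite quadratic form. Put $f(k)=\langle\cos k\cdot\omega\rangle$, which is nonnegative by Poisson summation. We use two results of Ref. [14]:

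- $f(k)$ decreases if $Q$ is decreased or $\Gamma$ is enlarged.
- $f(k+k')f(k-k')\ge f(k)^2f(k')^2$.

They are proved there for lattices and extend to closed subgroups by approximation. The second implies

$$\langle\cos(k\cdot\omega)\cos(k'\cdot\omega)\rangle\ge f(k)f(k'),\qquad f(mk)\ge f(k)^{m^2}.\tag{A1}$$

Our networks are of this form. An edge carries a real variable $\omega_e\equiv\theta_v-\theta_{v'}\pmod{2\pi}$, with weight $e^{-\omega_e^2/2r_e}$. A cycle is *closed* if its circulation is constrained to vanish. Otherwise its circulation lies in $2\pi\mathbb Z$. An edge in no closed cycle has the Villain weight

$$V_\lambda(\varphi)=\sum_m\lambda^{m^2}e^{im\varphi},\qquad\lambda=e^{-r/2}.$$

Zero and infinite variances are understood as limits. Raising a variance, deleting a vertex or opening a cycle lowers all correlations.

**Lemma 1.** *If a linear map $P$ sends $\Gamma$ into $\Gamma'$ and $Q\ge Q'\circ P$, then $\langle\cos k\cdot P\omega\rangle_{\Gamma,Q}\ge\langle\cos k\cdot\omega'\rangle_{\Gamma',Q'}$.*

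*Proof.* On the graph of $P$, lower the form to $\delta Q(\omega)+(1-\delta)Q'(\omega')$. Enlarge the graph to $\Gamma\times\Gamma'$, and let $\delta\to0$. ∎

An *element* is a subnetwork attached to the rest at two vertices. Integrating it out gives a weight $F(\varphi)=\sum_m\hat F(m)e^{im\varphi}$, where $\varphi$ is their phase difference.

**Lemma 2.** *Each of the following replacements lowers the correlation $\langle O\rangle$, $O=\cos k\cdot\omega$, of the rest of the network. Random replacements lower it on average.*

*(a) Replace an element by $V_\lambda$ with $\lambda=\hat F(1)/F(0)$.*

*(b) Normalize $\hat F(0)=1$, and put $\lambda=\hat F(1)$ and $p=F(0)-V_\lambda(0)$. Replace the element by $V_\lambda$ with probability $1-p$, and otherwise remove it.*

*(c) Let the weight be $e^{-Eq^2}$ times a Gaussian weight, where $q$ is an integer-valued linear function of $\omega$. Put $p=\sum_{j\ne0}e^{-Ej^2}$. Replace $e^{-Eq^2}$ by the constraint $q=0$ with probability $1-2p$, and otherwise by 1.*

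*Proof.* Let $\langle\cdot\rangle_0$ refer to the network without the element, and normalize $\hat F(0)=1$. Then

$$\langle O\rangle_F-\langle O\rangle_0=\frac{\sum_m\hat F(m)a_m}{\sum_m\hat F(m)c_m}.$$

Here $c_m=\langle\cos m\varphi\rangle_0\in[0,1]$, and $a_m$ is the covariance of $O$ and $\cos m\varphi$. We have $c_0=1$ and $a_0=0$. Equation (A1) gives $a_m\ge0$ and $\hat F(m)\ge\hat F(1)^{m^2}$.

For (a), the denominator is at most $F(0)$, and $\hat F(m)/F(0)\ge\lambda^{m^2}$ for $m\neq0$. The corresponding denominator for $V_\lambda$ is at least 1.

For (b), the numerator is at least that for $V_\lambda$, and the denominator is at most $1+p$ times that for $V_\lambda$.

For (c), write $e^{-Eq^2}=\int_0^{2\pi}w(y)\cos(qy)\,dy/2\pi$, where $1-p\le w\le1+p$. The constraint $q=0$ corresponds to $w=1$. The same formula, with an integral in place of the sum, loses at most a factor $(1-p)/(1+p)$. ∎

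The probability of the favorable outcome can always be lowered further. Applying the lemma successively, we may therefore decide all replacements by independent uniform random variables, which we call *marks*.

## Appendix B: One renormalization step

The disorder is fixed throughout this appendix, and $\mathsf E$ averages over the marks. Put $r_*=30/M$, $c_0=50$ and $p_0=\varepsilon b^{-5}$. We take $M$ so large that $Cb^2r_*\le1$.

We work on a finite time interval with free boundaries. Its length is taken to infinity at the end, which gives the ground state. All operations are local and finitely many levels are used, so the time boundaries play no role.

### 1. The networks

At level $n$ the good columns carry a square lattice with some vertices deleted. Its edges have variances $r_e\le r_*$, and every intact unit square is closed. In row $s$, an obstacle joins its two neighboring vertices by an edge $V_{\lambda_s}$. We maintain the following properties.

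(i) Variances and deletions are increasing functions of the marks, and the $\lambda_s$ are decreasing functions. Each depends only on marks within three rows and columns of its edge, vertex or obstacle. Harris's inequality [18] therefore applies: nonnegative decreasing functions of the marks are positively correlated.

(ii) The means $\mathsf Er_e$ are bounded by $h_n$ or $u_n$. The deletion probabilities and $\operatorname{Var}(r_e)/r_*^2$ are bounded by $\eta_n$ and by $p_0$. The bounds by $h_n,u_n,\eta_n$ also hold when these fields are computed from the actual sources only.

(iii) $\mathsf E\lambda_s=\min(\lambda,\varepsilon_0)$ and $\mathsf E\lambda_s^2\le(\mathsf E\lambda_s)^{3/2}$.

The second-moment bound in (iii) survives multiplication of $\lambda_s$ by a constant less than 1. It is therefore enough to prove it together with a lower bound on the mean. One exception to (iii), just before healing, is described in Sec. B5.

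A step consists of healing, repair of defects, block averaging, and the update of obstacles, in that order. We describe healing last.

### 2. Repair of defects

Group deleted vertices into clusters by joining those at distance at most $10c_0$. Around each cluster of diameter at most $c_0$, take a square of radius $2c_0$ centered on one of its vertices. These squares are disjoint. We ignore those that meet an obstacle, since they lie far from all good coarse columns.

Delete the interior of such a square. If $2\pi q$ is the circulation on its boundary, half of the boundary energy is at least $q^2/(Cr_*)$, by Cauchy-Schwarz. Lemma 2(c) sets $q=0$, except with probability $Ce^{-1/(Cr_*)}\le p_0$.

When $q=0$, the boundary phases have a real lift. This lift extends to the interior with $\sum\omega_e^2$ at most $C$ times its boundary value. We may thus restore the whole square, with closed faces and variances $Cr_*$, using only the remaining boundary energy.

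To keep the construction monotone, we add $Cr_*$ to every variance within $3c_0$ of any deleted vertex. Call a deleted vertex *fatal* if, within $30c_0$ of it, there is a failed mark or a pair of deleted vertices more than $c_0$ apart. Every unrepaired cluster relevant to the good coarse columns consists of fatal vertices. Deletions more than $c_0$ apart are independent. A vertex is therefore fatal with probability at most $Cp_0$ times a sum of $\eta$ over a bounded number of neighboring columns.

### 3. Block averaging

Each $b\times b$ block in a good coarse column becomes one vertex. We delete it if a fatal vertex lies within $3c_0$ of it. Otherwise its phase is the block average of a local real lift.

The difference of two adjacent averages is $\omega_E'=b^{-1}\sum_ew^E_e\omega_e$. The weights $w_e^E\in[0,1]$ have a tent profile, with $\sum_Ew_e^E\le1$ and $\sum_ew_e^E=b^2$. Cauchy-Schwarz gives

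$$\sum_E\frac{\omega_E'^2}{r_E'}\le\sum_e\frac{\omega_e^2}{r_e},\qquad r_E'=b^{-2}\sum_ew_e^Er_e.\tag{B1}$$

Lemma 1 applies, and intact coarse squares are closed. If $r'_E>r_*$, we delete the endpoints of $E$ and record its variance as $r_*$.

We show below that $\mathsf Er_E'\le r_*/2$. Finite-range dependence gives $\operatorname{Var}r'_E\le Cb^{-3}r_*^2\sum_x\eta(x)$. Chebyshev's inequality and the bound on fatal vertices then allow

$$\eta'(X)=Cb^{-3}\sum_x\eta(x),\tag{B2}$$

with $x$ within $2b$ columns of the coarse column $X$. The same estimate for the actual probabilities and variances reduces a uniform bound $2p_0$, valid after healing, to $p_0$.

We can now state the linear recursion used in Sec. IV. It has three stages.

1. A source $f$ at $y$ adds $(1+C\varepsilon)f$ to $h$ on the edge $(y-1,y)$. On each of the columns $y-1,\dots,y+25$ it adds $\varepsilon f/30$ to $h$ and $u$, and $2p_0bMf$ to $\eta$. These terms are justified in Sec. B5.
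2. Repair adds $Cr_*\sum_{|x'-x|\le3c_0}\eta(x')$ to $h(x)$ and $u(x)$.
3. Equations (B1) and (B2) give the new fields.

At each level the total of $\eta$ due to a source falls by at least $b^2$, and the totals of $h$ and $u$ fall by $b$. All later repairs together therefore add a fraction at most $Cp_0b\le\varepsilon$ to the effect of the source. The support stays within three columns of the source. This proves Eq. (14).

Finally, the actual sources satisfy $\mu_n\le1/M$. Averaging preserves this bound in a coarse column with no new source. A coarse column with a new source contains only one, and calmness gives $\mu_{n+1}\le(\alpha^{1/4}+26/M)/b$ there. Equation (14) then yields $\mathsf Er'_E\le15/M=r_*/2$, as required.

### 4. Update of obstacles

Cut the pieces into windows of $b$ rows. Attach each window to the adjacent coarse vertex using the half of the tent that Eq. (B1) leaves unused. By Lemma 1, this attachment is an independent Gaussian difference between the coarse phase and the mean phase of the window's outer column. Discard a window if a deleted vertex lies within $3c_0$ of its pieces or of the two adjacent blocks.

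For a single obstacle, a surviving window is the element

$$F(\varphi)=\Big\langle\prod_{s=1}^bV_{\lambda_s}(\varphi+\psi_s)\Big\rangle_\psi,\tag{B3}$$

where $\psi$ is a centered Gaussian vector. By Thomson's principle, $\operatorname{Var}\psi_s$ is at most the energy $\sigma_s^2$ of any unit currents from row $s$ through the two pieces.

We use the electrical currents of homogeneous pieces with variances $r,u$, leaving uniformly through the outer column. These currents are bounded by 1 on each edge, so $\sigma_s^2\le Cb^2r_*\le1$.

To prove Eq. (16), expand in the cosine modes of the $b$ rows. In a piece of width $w\asymp b$, mode $k\ge1$ is a ladder with series resistance $r$ and shunt conductance $g_k=4\sin^2(\pi k/2b)/u$. Using the continuum current as a trial current, its input resistance is at most

$$\sqrt{r/g_k}\,\coth(w\sqrt{rg_k})\le\sqrt{r/g_k}+1/(wg_k).$$

Averaging over the entry row gives each mode the weight $1/b$. The uniform mode and the attachment cost $Cr$. The sum is at most $\pi^{-1}\sqrt{ru}\ln b+C(r+u)$ per piece, which is Eq. (16).

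*Rule 1.* First scale the coefficients down, if necessary, so that $\nu=b\,\mathsf E\lambda_s=\min(b\lambda,2\varepsilon_0)$. Put $\Lambda=\sum_s\lambda_s$ and $\tilde\Lambda=\sum_s\lambda_se^{-\sigma_s^2/2}$, so that $\Lambda\le2\tilde\Lambda$.

All terms in the Fourier expansion of Eq. (B3) are nonnegative, so $\hat F(1)\ge\tilde\Lambda$. If $\tilde\Lambda\le1/6$, then also $F(0)\le e^{3\Lambda}\le e^{6\tilde\Lambda}$. A larger $\tilde\Lambda$ can be scaled down. Lemma 2(a) thus permits the new coefficient $\chi(\tilde\Lambda)$, where

$$\chi(y)=\max_{0\le y'\le y}y'e^{-6y'}\ge y-6y^2.$$

This function is increasing. Discarded windows receive the coefficient zero.

By (i) and (iii),

$$\mathsf E\Lambda^2\le\nu^2+Cb(\nu/b)^{3/2}\le(\nu/2)^{3/2}.\tag{B4}$$

A window survives with probability at least $\exp(-Cb\sum\eta_n)$. Harris's and Jensen's inequalities show that the new coefficient has mean at least $\nu e^{-\xi}-6\nu^{3/2}$. Together with Eq. (B4), this proves (iii) for Eq. (17).

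*Rule 3.* Scale the $i$th obstacle so that its window sum $\Lambda_i$ has mean $\nu_i=\min(b\lambda_i,\varepsilon_0)$. Form one element from the two outer pieces, the $m$ obstacles and the good intervals between them, all within one window.

Each of these $m+1$ regions is free of nearby deleted vertices with probability at least $1/2$. In that case the correlation between any two of its terminals is at least $e^{-Cbr_*}\ge1/2$. Keeping one Fourier term from each obstacle, Lemma 2(a) permits the coefficient $2^{-m-1}\prod_i\chi(\Lambda_i)$.

By Harris's inequality its mean is at least $\prod_i(\nu_i/32)$. The $\Lambda_i$ are independent, so Eq. (B4) bounds its second moment by $\prod_i\nu_i^{3/2}$. Scaling the mean down to $\prod_ic\nu_i$ proves (iii), because $(32c)^2\le c^{3/2}$.

### 5. Healing

Suppose rule 2 applies at level $n$. Let $n_1$ be the last level at which this obstacle had strength at most $\varepsilon_0$. All steps since then were single and calm. The disorder is fixed, so this is known in advance. During these steps we keep the elements (B3) and do not replace them by Villain edges.

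Each row of level $n$ then carries an element of the form (B3), with a product over $b^{n-n_1}\le C'$ rows of level $n_1$. The mean of $\sum_s\lambda_s$ lies between $\lambda$ and $2\lambda$. By calmness and Markov's inequality, with probability $1-o(1)$ no constituent window was discarded and all $\operatorname{Var}\psi_s\le\alpha^{1/8}$.

Cap each $\lambda_s$ at $\varepsilon_0^{1/4}$. By (iii), this lowers its mean by a fraction at most $\varepsilon_0^{1/4}$. The variance of the sum is at most $CbM\sqrt{\varepsilon_0}$. Except with a probability that vanishes with $\varepsilon_0$, the capped sum therefore exceeds $(1-\varepsilon)\lambda$. We scale it down to that value.

Now $\sum_s\lambda_s^2\le bM\varepsilon_0^{1/4}$, and $\ln V_{\lambda_s}(\varphi)=2\lambda_s\cos\varphi+O(\lambda_s^2)$. For small $\varepsilon_0$ and then small $\alpha$, the element is thus uniformly as close as we wish to $e^{g\cos\varphi}$, where $g=2(1-\varepsilon)\lambda\in[M,2bM]$. For this limiting weight,

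$$\frac{\hat F(1)}{\hat F(0)}=e^{-1/2g+O(g^{-2})},\qquad\frac{F(0)}{\hat F(0)}=\sqrt{2\pi g}\,[1+O(1/g)].$$

The failure probability in Lemma 2(b) is therefore $O(M^{-1/2})$. On success we obtain a Villain edge of variance $(1+C\varepsilon)z$.

It remains to restore the square lattice. Put $\delta_1=\varepsilon/(60bM)\le\varepsilon z/30$. By calmness, each temporal edge in the two neighboring columns has variance at most $\delta_1/30$ with probability $1-o(1)$. Split the right neighbor into at most 26 rigidly coupled copies that fill the extent. This multiplies its temporal variances by at most 26. Raise the variances in this strip, and on the temporal edges of the left neighbor, to $\delta_1$.

Each square containing two of the new Villain edges is still open. Borrow a fraction $\varepsilon$ of the energy of its edges; the slack in $\delta_1$ covers the temporal ones. Lemma 2(c) then closes the square, except with probability $Ce^{-\varepsilon M/C}$.

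Wherever one of these operations fails, delete the affected rows of the strip and of its neighboring columns. For large $M$, small $\varepsilon_0$ and small $\alpha$, the deletion probability is at most $p_0$. The deletions are increasing in the marks and are independent beyond distance $c_0$. Since $z\ge1/(2bM)$, the changes are bounded by the source terms stated in Sec. B3.

### 6. The first and last levels

Discretize time with step $\tau_0$. The charging term gives temporal edges of variance $U\tau_0$, and each junction gives edges $V_{J\tau_0/2}$. The correlations converge to those of Eq. (1) as $\tau_0\to0$.

Split each site into $b^{n_0}$ rigidly coupled columns. Raise the variances between these columns from zero to $\varepsilon\alpha T_0/\tau_0$. Apply Eq. (B1) in time only, over windows of duration $T_0$. The resulting spatial and temporal variances are $\varepsilon\alpha$ and $b^{n_0}UT_0=\pi^2\gamma\alpha$.

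The ten columns on either side of a junction serve as its pieces. A current that spreads over the first column and then flows uniformly has energy at most $C\alpha$. The argument for rule 1 gives the deterministic coefficient $(1-\varepsilon)JT_0/2$, uniformly in $\tau_0$. This is the level-0 network, and it has no defects.

On $\mathcal A$, no obstacle meets either end. At each step, each phase in the observable equals the adjacent coarse phase plus the independent Gaussian noise of its piece. Integrating out this noise gives the factor $e^{-\sigma_s^2/2}$, provided the two windows survive. We choose the time offset of the blocks so that the row of the observable has energy at most the row average. The mean of the resulting factor is then at least $e^{-\xi_n^{\rm end}}$. The initial step costs at most $e^{-C\alpha}$.

At level $n_*$ we keep a single row. If it has no deleted vertex, its end-to-end correlation is $\exp(-\frac12\sum_er_e)$. All these factors are decreasing functions of the marks. Harris's and Jensen's inequalities bound the mean of their product below by $e^{-Y}$, which proves the Proposition. ∎

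## References

1. T. Giamarchi and H. J. Schulz, Europhys. Lett. **3**, 1287 (1987); Phys. Rev. B **37**, 325 (1988).
2. E. Altman, Y. Kafri, A. Polkovnikov, and G. Refael, Phys. Rev. Lett. **93**, 150402 (2004); Phys. Rev. B **81**, 174528 (2010).
3. F. Hrahsheh and T. Vojta, Phys. Rev. Lett. **109**, 265303 (2012).
4. S. Pielawa and E. Altman, Phys. Rev. B **88**, 224201 (2013), arXiv:1308.1100.
5. L. Pollet, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. B **89**, 054204 (2014), arXiv:1311.3493.
6. C. L. Kane and M. P. A. Fisher, Phys. Rev. Lett. **68**, 1220 (1992).
7. Z. Yao, L. Pollet, N. Prokof'ev, and B. Svistunov, New J. Phys. **18**, 045018 (2016), arXiv:1601.06185.
8. T. Pfeffer, Z. Yao, and L. Pollet, arXiv:1807.09184.
9. E. V. H. Doggen, G. Lemarié, S. Capponi, and N. Laflorencie, arXiv:1704.02257.
10. J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).
11. M. Aizenman, M. Harel, R. Peled, and J. Shapiro, arXiv:2110.09498.
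12. P. Dario, D. van Engelenburg, and C. Garban, arXiv:2604.24743.
13. O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).
14. O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).
15. H. Kesten, V. Sidoravicius, and M. E. Vares, *Oriented percolation in a random environment*, Electron. J. Probab. **27** (2022).
16. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
17. E. H. Lieb, Commun. Math. Phys. **77**, 127 (1980); V. Rivasseau, Commun. Math. Phys. **77**, 145 (1980).
18. T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).
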